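\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\del}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Bailey showed that a symplectic foliation with a transverse complex
structure comes from a generalized complex structure exactly when a
certain $4$-form is exact in a truncated de Rham complex. We give a short
proof from the definitions. Such a structure exists precisely when the
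differential of an extension of the leafwise symplectic form is the
imaginary part of a closed form in the ideal generated by the transverse
$(1,0)$-forms. Without the word ``closed'' this can always be arranged,
and the differential of any solution represents the obstruction. We also
recover the pluriharmonicity condition and the three-step form of the
theorem, and we compute an example.
\end{abstract}

\title[Symplectic foliations and imaginary parts]
{Symplectic foliations and imaginary parts:\\
a short proof of Bailey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A regular generalized complex manifold (see \cite{Gualtieri,Hitchin}) is
foliated by the symplectic leaves of a Poisson structure $P$, and carries
a complex structure $I$ transverse to them. Which pairs $(P,I)$ occur in
this way? Bailey \cite[Theorem 3.8]{Bailey} gave the complete answer:
those for which an obstruction class vanishes.

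His proof fixes a distribution complementary to the leaves, and uses a
$B$-transform to reduce to a model structure built from it. He then splits
the exterior derivative into six operators according to a trigrading, and
solves for the curvature $3$-form $H$ component by component. Schnitzer
\cite{Schnitzer} later treated the analogous problem for generalized
contact bundles, by splitting a spectral sequence with the help of three
filtrations, and noted that his formalism applies to Bailey's problem too.

We use a different unknown. Instead of the real form $H$, we look for the
complex form $H+i\,d\omega$, where $\omega$ is any extension of the
leafwise symplectic form. Integrability says that it lies in the ideal
$\I$ generated by the transverse $(1,0)$-forms. So the question becomes:
\emph{is $d\omega$ the imaginary part of a closed form in $\I$?} Bailey's
truncated complex is the kernel of $\Im$ on $\I$, and his theorem follows
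at once. The argument needs no trigrading, decomposition of $d$,
$B$-transform or Darboux theorem. A complementary distribution enters only
when we compare our formulas with his.

The closest precedent, besides \cite{Bailey} itself, is due to Bailey,
Cavalcanti and Gualtieri \cite[Section 1.1]{BCG}. To a \emph{given}
regular generalized complex structure they attach a closed $3$-form in
$\I$, whose cohomology class they call the twisting class. Our unknown is
that $3$-form. What we add is the observation that prescribing its
imaginary part settles the existence problem.

\subsection*{Summary}

\subsubsection*{Section \ref{spinors}}
We recall the definitions, and prove the two standard facts about pure
spinors that we need.

\subsubsection*{Section \ref{problem}}
We show that $d\omega$ is always the imaginary part of some form in $\I$,
and define the obstruction.

\subsubsection*{Section \ref{general}}
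We prove Bailey's theorem (Theorem \ref{main}). The later sections are
consequences.

\subsubsection*{Section \ref{periods}}
We deduce that, in a generalized complex family of symplectic manifolds,
the periods of the symplectic form are pluriharmonic.

\subsubsection*{Section \ref{components}}
We deduce the other two forms of the theorem, namely
\cite[Proposition 3.9 and Theorem 5.1]{Bailey}, and decide the question
for some torus bundles. Numbered references to \cite{Bailey} follow its
corrected arXiv version.

\section{Pure spinors and the transverse ideal}\label{spinors}

\subsection{The ideal and its real forms}

\begin{notn}
Throughout, $P$ is a regular Poisson structure on a manifold $M$, the
tangent distribution of its leaves is $S$, and its leafwise symplectic
form is $\omega_S\in\Gamma(\wedge^2S^*)$. The transverse complex structure
$I$ is given by local submersions $z=(z_1,\dots,z_k)$ to $\C^k$ which
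define the foliation and have holomorphic transition maps. We write
\[
z_j=x_j+iy_j,\qquad \zeta=dz_1\wedge\dots\wedge dz_k,\qquad
K=\bigcap_j\ker dz_j\subset T_\C M .
\]
The local forms $\zeta$ span a line bundle $\kappa_I$. Note that
$K+\bar K=T_\C M$ and $K\cap TM=S$.
\end{notn}

\begin{defn}
The \emph{transverse ideal} $\I^\bullet$ consists of the complex forms
which can locally be written as $\sum_j dz_j\wedge\mu_j$. Equivalently,
\[
\mu\in\I\quad\Longleftrightarrow\quad
\mu\wedge\zeta=0\text{ in every chart.}
\]
The \emph{real truncated complex} $\Omega_T^\bullet$ of
\cite[Definition 3.5]{Bailey} consists of the real forms in $\I$.
\end{defn}

Both are preserved by $d$, since the $dz_j$ are closed.

\subsection{Almost generalized complex structures}

Sections of $T_\C M\oplus T_\C^*M$ act on complex forms by
$(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho$. An \emph{almost generalized
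complex structure} $J$ is a line bundle
$\kappa_J\subset\wedge^\bullet T_\C^*M$ whose annihilator $L$ has rank
$\dim M$ and satisfies $L\cap\bar L=0$.

As in \cite[Proposition 1.20]{Bailey}, we say that $J$ \emph{induces}
$(P,I)$ if $\kappa_J$ is locally spanned by forms $e^\epsilon\wedge\zeta$,
where $\epsilon$ is a complex $2$-form with $\Im\epsilon|_S=\omega_S$.
The next two lemmas are standard facts from Gualtieri's work
\cite{Gualtieri}. We include proofs to keep the argument self-contained.

\begin{lem}\label{global}
The almost generalized complex structures inducing $(P,I)$ are the line
bundles $e^\epsilon\wedge\kappa_I$, where $\epsilon$ is a global complex
$2$-form with $\Im\epsilon|_S=\omega_S$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{clifford}
(X+\xi)\cdot(e^\epsilon\wedge\zeta)
=e^\epsilon\wedge\bigl(\iota_X\zeta+(\xi+\iota_X\epsilon)\wedge\zeta\bigr).
\end{equation}
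So the annihilator $L$ of $e^\epsilon\wedge\kappa_I$ is given by $X\in K$
and $(\xi+\iota_X\epsilon)|_K=0$, and has rank $\dim M$. If $X+\xi\in L$
is real, then $X\in S$, and taking imaginary parts on $S$ gives
$\iota_X\omega_S=0$. Hence $X=0$, and the real covector $\xi$ vanishes on
$K+\bar K$. Thus $L\cap\bar L=0$.

Conversely, let $J$ induce $(P,I)$. Two $2$-forms give the same line
exactly when $e^{\epsilon-\epsilon'}\wedge\zeta$ is a multiple of $\zeta$,
that is, when $\epsilon-\epsilon'\in\I$. So the local forms $\epsilon$ can
be patched by a partition of unity without changing $\kappa_J$.
\end{proof}

\subsection{Integrability}

Let $H$ be a closed real $3$-form. Then $J$ is \emph{$H$-integrable} if
each local generator $\rho$ of $\kappa_J$ satisfies
\[
d\rho+H\wedge\rho=(X+\xi)\cdot\rho
\]
for some $X+\xi$. One generator near each point suffices, since rescaling
$\rho$ by $f$ just adds $df/f$ to $\xi$. A \emph{generalized complex
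structure} is an almost generalized complex structure which is
$H$-integrable for some such $H$.

\begin{lem}\label{integrable}
The structure $e^\epsilon\wedge\kappa_I$ is $H$-integrable if and only if
$H+d\epsilon\in\I$.
\end{lem}

\begin{proof}
By \eqref{clifford} and $d\zeta=0$, the equation for
$\rho=e^\epsilon\wedge\zeta$ reads
\[
(H+d\epsilon)\wedge\zeta=\iota_X\zeta+(\xi+\iota_X\epsilon)\wedge\zeta .
\]
The left side has degree $k+3$, and the terms on the right have degrees
$k\pm1$. So the equation is solvable exactly when the left side is zero.
\end{proof}

\section{Problem statement and non-closed solution}\label{problem}

We wish to know when $(P,I)$ is induced by a generalized complex
structure. Everything rests on the following observation.

\begin{lem}\label{im}
Every real form whose pullback to the leaves is zero is the imaginary part
of a form in $\I$.
\end{lem}

\begin{proof}
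Locally, such a form can be written, with $a_j$ and $b_j$ real, as
\[
\sum_j(dx_j\wedge a_j+dy_j\wedge b_j)=\Im\sum_j dz_j\wedge(b_j+ia_j).
\]
Now patch with a partition of unity.
\end{proof}

\begin{defn}
Let $\omega$ be any real $2$-form on $M$ extending $\omega_S$. A
\emph{lift} of $d\omega$ is a form $\eta\in\I^3$ with $\Im\eta=d\omega$.
Its \emph{obstruction form} is $\Phi=-d\eta$.
\end{defn}

Lifts exist by Lemma \ref{im}, because $\omega_S$ is closed on the leaves.
The form $\Phi$ lies in $\I$, and it is real because $\Im d\eta=dd\omega=0$.
So $\Phi$ is a closed element of $\Omega_T^4$.

\begin{rem}\label{canonical}
The class $[\Phi]\in H^4(\Omega_T)$ depends only on $(P,I)$. Indeed, by
Lemma \ref{im} any other extension is $\omega'=\omega+\Im\tau$ with
$\tau\in\I^2$. If $\eta'$ lifts $d\omega'$, then $\eta'-\eta-d\tau$ lies
in $\Omega_T^3$ and is a primitive of $d\eta'-d\eta$.
\end{rem}

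\section{Closed lifts---the general case}\label{general}

Bailey states his criterion in terms of a distribution $N$ complementary
to $S$. Expand forms in a local coframe $dz_j,d\bar z_j,\nu_l$, where the
$\nu_l$ are real and span the annihilator of $N$. Then his form $d_K\omega$
is what remains of $d\omega$ when the monomials containing some $dz_j$ are
deleted. He takes $\omega$ to be the extension with kernel $N$, and for
that choice his theorem is the equivalence of (a) and (d) below.

\begin{thm}\label{main}
Let $P$ be a regular Poisson structure and $I$ a transverse complex
structure. Let $\omega$ be any real extension of the leafwise symplectic
form, $\eta$ any lift of $d\omega$, and $N$ any complement to $S$. The
following are equivalent:
\begin{itemize}
\item[(a)] $(P,I)$ is induced by a generalized complex structure;
\item[(b)] $d\omega$ has a closed lift;
\item[(c)] $\Phi=-d\eta$ is exact in $\Omega_T^\bullet$;
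\item[(d)] $\Im(dd_K\omega)$ is exact in $\Omega_T^\bullet$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{global} the structure is
$e^\epsilon\wedge\kappa_I$, and by Lemma \ref{integrable} we have
$H+d\epsilon\in\I$ for a closed real $H$. By Lemma \ref{im},
$\omega-\Im\epsilon=\Im\tau$ for some $\tau\in\I^2$. Then
$H+d\epsilon+d\tau$ is a closed lift of $d\omega$.

(b)$\Rightarrow$(a). A closed lift has the form $H+i\,d\omega\in\I$, with
$H$ real and closed. By Lemmas \ref{global} and \ref{integrable},
$e^{i\omega}\wedge\kappa_I$ induces $(P,I)$ and is $H$-integrable.

(b)$\Leftrightarrow$(c). The lifts of $d\omega$ are the forms
$\eta+\sigma$ with $\sigma\in\Omega_T^3$, and $\eta+\sigma$ is closed
exactly when $d\sigma=\Phi$.

(b)$\Leftrightarrow$(d). It suffices to see that (d) is (c) for one
particular lift. By definition, $d\omega-d_K\omega\in\I$. Since $d\omega$
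vanishes on the leaves, each monomial of $d_K\omega$ contains some
$d\bar z_j$, so $\overline{d_K\omega}\in\I$ as well. Therefore
\begin{equation}\label{etaN}
\eta_N:=i\bigl(d\omega-d_K\omega+\overline{d_K\omega}\bigr)
=2\Im(d_K\omega)+i\,d\omega
\end{equation}
is a lift, and its obstruction form is $-2\Im(dd_K\omega)$.
\end{proof}

\begin{rem}
Let $\Omega^\bullet(M,S)$ denote the real forms vanishing on the leaves.
The class of $d\omega$ in this complex is the familiar obstruction to
extending $\omega_S$ to a closed form. Lemma \ref{im} gives an exact
sequence of complexes
\[
0\longrightarrow\Omega_T^\bullet\longrightarrow\I^\bullet
\xrightarrow{\ \Im\ }\Omega^\bullet(M,S)\longrightarrow0,
\]
and $[\Phi]$ is, up to sign, the image of $[d\omega]$ under the connecting
map. When $\omega$ is closed we may take $\eta=0$, and we recover
Cavalcanti's sufficient condition \cite{Cavalcanti}.
\end{rem}

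\section{Pluriharmonic periods}\label{periods}

Suppose that the leaves are the fibres of a bundle $M\to B$, and that $I$
is pulled back from a complex structure on $B$. Bailey proved
\cite[Theorem 4.7]{Bailey} that, in the generalized complex case, the
fibrewise class of $\omega_S$ is pluriharmonic for the Gauss--Manin
connection. In terms of periods, this is the following statement.

\begin{cor}
Suppose that $(P,I)$ is induced by a generalized complex structure. Let
$U\times Y$ be a smooth local trivialization of $M\to B$, and let $C$ be a
smooth $2$-cycle in $Y$. Then $V(z)=\int_{\{z\}\times C}\omega_S$ is
pluriharmonic on $U$.
\end{cor}

\begin{proof}
Take a closed lift of $d\omega$ and integrate it over $C$. This gives a
closed $1$-form on $U$ with imaginary part $dV$, and it has type $(1,0)$
because the lift lies in $\I$. Locally it is therefore $dh$ with $h$
holomorphic, and $V-\Im h$ is locally constant.
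\end{proof}

\section{The three components of the obstruction}\label{components}

\subsection{The spectral sequence}

Let $F^p\subset\Omega_T^\bullet$ consist of the forms whose monomials each
contain at least $p$ factors from among the $dz_j$ and $d\bar z_j$. This
is a subcomplex. A real form in $\I$ also lies in $\bar\I$, so each of its
monomials contains both some $dz_j$ and some $d\bar z_l$. Hence
$F^2=\Omega_T^\bullet$. At the other end, $F^5$ contains no nonzero
$4$-form. As for any filtered complex, the pages of the spectral sequence
are
\[
E_r^p=\frac{Z_r^p}{Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}},
\qquad Z_r^p=\{\mu\in F^p: d\mu\in F^{p+r}\},
\]
and $E_r^{p,q}$ denotes the part of total degree $p+q$.

For $p=2,3,4$, if $[\Phi]\in H^4(\Omega_T)$ has a representative in $F^p$,
let $o_p$ be the class of that representative in $E_{p-1}^{p,4-p}$. In
particular, $o_2$ is always defined.

\begin{thm}[{cf.\ \cite[Theorem 5.1]{Bailey}}]\label{steps}
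Each of the classes
\[
o_2\in E_1^{2,2},\qquad o_3\in E_2^{3,1},\qquad o_4\in E_3^{4,0}
\]
is defined once the preceding ones vanish, and depends only on $(P,I)$.
The pair $(P,I)$ is induced by a generalized complex structure if and only
if all three vanish.
\end{thm}

\begin{proof}
Since $F^2=\Omega_T^\bullet$, the denominator of $E_{p-1}^p$ is
$Z_{p-2}^{p+1}+(F^p\cap d\Omega_T^\bullet)$. Two representatives of
$[\Phi]$ in $F^p$ differ by an element of the second summand, so $o_p$
depends only on $[\Phi]$, and thus only on $(P,I)$ by Remark
\ref{canonical}. The first summand lies in $F^{p+1}$ and contains all the
closed forms there. So $o_p=0$ exactly when $[\Phi]$ has a representative
in $F^{p+1}$. For $p=4$ this means $[\Phi]=0$, and Theorem \ref{main}
applies.
\end{proof}

\subsection{Explicit formulas}

We check that these are Bailey's classes. Choose $N$, let $\omega$ have
kernel $N$, and use the lift \eqref{etaN}. Write $(p;q)$ for degree $p$ in
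the $dz_j,d\bar z_j$ and degree $q$ in the $\nu_l$. Evaluating the
derivation $d$ on functions and on the coframe shows that
\[
d=d_S+\nabla+\Theta,\qquad \nabla=\del+\bar\del,\qquad
\Theta=\theta_++\theta_0+\theta_- .
\]
Here $d_S,\del,\bar\del,\theta_+,\theta_0,\theta_-$ raise the transverse
type by $(0,0)$, $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$, $(0,2)$ respectively.
Thus $d_K\omega=(\bar\del+\theta_-)\omega$, and
\[
\Phi=i\,d(\bar\del-\del+\theta_--\theta_+)\omega .
\]
As $\Phi$ lies in $\Omega_T^4$, it has components only in degrees $(2;2)$,
$(3;1)$ and $(4;0)$, and the first has transverse type $(1,1)$. Likewise,
an element of $\Omega_T^3$ is a sum $\alpha+\beta$ of real forms, where
$\alpha$ has degree $(2;1)$ and type $(1,1)$, and $\beta$ has degree
$(3;0)$ and type $(2,1)+(1,2)$. Sorted by degree, the equation
$\Phi=d(\alpha+\beta)$ of Theorem \ref{main} is
\begin{align}
i(\del\bar\del-\bar\del\del)\omega&=d_S\alpha,\tag{A}\\
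i\bigl(\nabla(\theta_--\theta_+)+\Theta(\bar\del-\del)\bigr)\omega
&=\nabla\alpha+d_S\beta,\tag{B}\\
i\Theta(\theta_--\theta_+)\omega&=\Theta\alpha+\nabla\beta.\tag{C}
\end{align}
This is \cite[Proposition 3.9]{Bailey}.

Call the left sides $\Phi^A$, $\Phi^B$ and $\Phi^C$. The form
$\Phi-d(\alpha+\beta)$ lies in $F^3$ when (A) holds, and in $F^4$ when (A)
and (B) hold. So $o_2$, $o_3$ and $o_4$ have the leading terms $\Phi^A$,
$\Phi^B-\nabla\alpha$ and $\Phi^C-\Theta\alpha-\nabla\beta$, where in each
case the earlier equations have been solved. These are the representatives
of $[\Phi(\omega)]^A$, $[\Phi(\omega)]^B$ and $[\Phi(\omega)]^C$ in
\cite[Section 5.2]{Bailey}, where the pages $E_1$, $E_2$, $E_3$ are written
$H(\Omega_T;d_S)$, $H(\Omega_T;d_S,\nabla)$,
$H(\Omega_T;d_S,\nabla,\Theta)$. The first class is taken there in the
$d_S$-cohomology of all forms. This does not affect its vanishing, because
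$d_S$ is real and preserves the transverse type.

\subsection{Torus bundles}

In practice it can be quicker to write down a lift than to compute the
three classes. We illustrate this on bundles of the kind considered in
\cite[Example 5.7]{Bailey}.

\begin{example}
Let $B=\C^2/\Z[i]^2$ and $\zeta=dz_1\wedge dz_2$, and fix $u,v\in\Z[i]$.
The closed forms $2\Re(u\zeta)$ and $2\Re(v\zeta)$ have integral periods.
So there is a principal $\R^2/\Z^2$-bundle $M\to B$ with connection forms
$\nu_1,\nu_2$ such that
\[
d\nu_1=2\Re(u\zeta),\qquad d\nu_2=2\Re(v\zeta).
\]
The form $\omega=\nu_1\wedge\nu_2$ makes it a symplectic fibre bundle. We
claim that these data come from a generalized complex structure if and
only if $\Im(u\bar v)=0$.

Since $d\omega=2\Re\bigl(\zeta\wedge(u\nu_2-v\nu_1)\bigr)$, we may take
\[
\eta=2i\,\zeta\wedge(u\nu_2-v\nu_1),\qquad
\Phi=4\Im(u\bar v)\,\zeta\wedge\bar\zeta .
\]
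If $\Im(u\bar v)=0$, this lift is closed. Otherwise $\Phi\wedge\omega$ is
a volume form on $M$. But any $\sigma\in\Omega_T^3$ has zero product with
$\zeta$ and with $\bar\zeta$, and hence with $d\omega$. By Stokes' theorem,
\[
\int_M d\sigma\wedge\omega=\int_M\sigma\wedge d\omega=0,
\]
so $\Phi\neq d\sigma$, and the claim follows from Theorem \ref{main}.

Thus $(u,v)=(1,i)$ gives an obstructed symplectic fibre bundle over a
compact K\"ahler base. The sample choice of equal Chern classes in
\cite[Example 5.7]{Bailey} is $u=v=1$, which is unobstructed, and should
be replaced by a choice such as this one.
\end{example}

\end{document}
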